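\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheoremstyle{numpar}{9pt}{4pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{numpar}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ad}{ad}
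\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sEnd}{\mathscr{E}nd}
\newcommand{\ol}{\overline}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}

\begin{document}

\title{Grothendieck--Lefschetz for torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_R$ be the punctured spectrum of a local complete intersection $R$ of dimension $\ge 4$. \v{C}esnavi\v{c}ius proved Dao's conjecture that a vector bundle on $U_R$ is free once its module of endomorphisms has depth $\ge 4$. We extend this from $\GL_r$ to every reductive group $G$, in every characteristic: a $G$-torsor $E$ on $U_R$ extends to $\Spec(R)$ if and only if $\Gamma(U_R,\ad(E))$ has depth $\ge 4$. The same holds for smooth affine groups defined over a coefficient ring. The proof uses invariance under translations in place of the rigidity of Tor. The bound $4$ is optimal in every dimension $\ge 5$, and it drops to $3$ in dimension $4$ when $\ad(E)$ is self-dual. For complete intersections in projective space we obtain a splitting criterion that involves only negative twists, and so strengthens the known one already for vector bundles.
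\end{abstract}

\maketitle
\tableofcontents

\section{Dao's conjecture for an arbitrary structure group}

\begin{pp}[From line bundles to torsors]
Let $R$ be a Noetherian local complete intersection of dimension $\ge 4$, with punctured spectrum $U_R$. Grothendieck showed that $\Pic(U_R)=0$ in \cite[XI, 3.13 (ii)]{SGA2}. Its extension to higher rank was conjectured by Dao \cite[7.2.2]{Dao13} and proved by \v{C}esnavi\v{c}ius \cite[Thm.~2.3]{Ces20}:
\begin{equation}\label{eq:ces}
\text{a vector bundle $\sV$ on $U_R$ is free}\quad\Longleftrightarrow\quad \depth_R(\End_R(\Gamma(U_R,\sV)))\ge 4.
\end{equation}
The module on the right consists of the sections of the adjoint bundle of the $\GL_r$-torsor of frames of $\sV$. The criterion therefore makes sense for any smooth structure group. Our main result proves it for all reductive groups, and more generally for the \emph{formally constant} groups of \S\ref{constant}. These include every smooth affine group that comes from $\bZ$ or from a perfect subfield of $R$.
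\end{pp}

\begin{thm}[Theorem \ref{main} and \S\ref{sharp}]\label{main-ann}
Let $R$ be a Noetherian local complete intersection of dimension $d\ge 4$. Let $G$ be a reductive, or more generally a formally constant, $R$-group, and let $E$ be a $G$-torsor on $U_R$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The torsor $E$ extends to $\Spec(R)$ if and only if $\depth_R(\Gamma(U_R,\ad(E)))\ge 4$.
\item If $d=4$ and $\ad(E)$ is isomorphic to its dual, then depth $\ge 3$ suffices.
\end{enumerate}
For every $d\ge 5$ there are an $R$ of dimension $d$ and an $\SO_{d-1}$-torsor $E$ on $U_R$ that does not extend and for which this depth is $3$.
\end{thm}

The case $G=\GL_r$ of (a) is \eqref{eq:ces}. The other cases are not obtained by applying \eqref{eq:ces} to a faithful representation, because the hypothesis is weaker. For instance, suppose that $2\in R^\times$ and that $\sV$ carries a nondegenerate symmetric (resp., alternating) form. Then $\sEnd(\sV)\cong\bigwedge^2\sV\oplus\Sym^2\sV$, and (a) says that $\sV$ is free as soon as the sections of the single summand $\bigwedge^2\sV$ (resp., $\Sym^2\sV$) have depth $\ge 4$.

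The method also has the following projective counterpart.

\begin{thm}[Theorem \ref{global}]\label{global-ann}
Let $k$ be a field, let $X\subset\bP^n_k$ be a complete intersection of dimension $\ge 3$ and multidegree $(d_1,\dots,d_c)$, and let $G$ be a smooth affine $k$-group. A $G$-torsor $E$ on $X$ is split in the sense of \S\ref{split} if and only if
\begin{equation}\label{eq:twists}
\begin{aligned}
H^1(X,\ad(E)(-i))&=0\quad\text{for all $i>0$, and}\\
H^2(X,\ad(E)(-i))&=0\quad\text{for all $i>0$ that lie in $\bZ_{\ge0}\,d_1+\dots+\bZ_{\ge0}\,d_c$.}
\end{aligned}
\end{equation}
In particular, a vector bundle $\sV$ on $X$ is a direct sum of powers of $\sO(1)$ if and only if \eqref{eq:twists} holds with $\sEnd(\sV)$ in place of $\ad(E)$.
\end{thm}

\begin{rem}
For vector bundles, \cite[Thm.~4.1]{Ces20} requires the vanishing of both $H^1$ and $H^2$ for all $i\in\bZ$. For $X=\bP^n_k$, criteria in terms of $H^1$ are due to Kempf \cite{Kem90}, Luk--Yau \cite{LY93}, and Huneke--Wiegand \cite{HW97}, and Mohan Kumar \cite{MK04} announced that negative twists suffice. For principal bundles, the closest earlier result that we know is the Babylonian tower theorem on $\bP^n_k$ of Biswas--Coand\u{a}--Trautmann \cite{BCT07}.
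\end{rem}

\begin{pp}[The method of proof]
Write the completion of $R$ as a quotient of a power series ring $S$. The depth hypothesis says that $H^1$ and $H^2$ of $\ad(E)$ vanish. As in the arguments of Grothendieck and \v{C}esnavi\v{c}ius, the vanishing of $H^2$ lifts $E$ to the infinitesimal neighborhoods of $U_R$ in $U_S$. The proof of \eqref{eq:ces} then removes one equation at a time and ends with the Huneke--Wiegand theorem over regular rings. That theorem rests on the rigidity of Tor, which is a statement about modules and is not available for torsors.

We use the vanishing of $H^1$ differently: it makes the lift invariant under the generic translation $x\mapsto x+y$ of the variables of $S$. Every vector bundle associated to the lift inherits this invariance and algebraizes to an $S$-module with invariant Fitting ideals, which must be free. A Tannakian argument then extends $E$. There is no induction, and we use neither \eqref{eq:ces} nor Grothendieck's theorem.

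Several ingredients have classical models. Comparing two bundles on a formal neighborhood is in the spirit of \cite{Kem90}, \cite{CT06}, and \cite{BCT07}. The use of Fitting ideals imitates the proof that a coherent module with a stratification is locally free. Recovering a torsor from the regular representation goes back to Nori \cite{Nor76}.
\end{pp}

\begin{pp}[A case that remains open]\label{open}
For $G=\GL_r$ and \emph{even} $d$, one may hope that depth $\ge 3$ always suffices. Dao proved this for hypersurfaces in equicharacteristic or unramified regular local rings \cite[7.2.5]{Dao13}. See \cite{ACS20} and \cite{ACS26} for the maximal Cohen--Macaulay case and other variants of \eqref{eq:ces}. Theorem \ref{main-ann}~(b) covers $d=4$ in any codimension; for $\GL_r$ it also follows from \eqref{eq:ces} and local duality. We do not settle the question for $\GL_r$ in even dimension $\ge 6$, and Remark \ref{finite-length} describes an obstacle. For general reductive groups the answer in these dimensions is negative, even over quadrics, by \S\ref{sharp}.
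\end{pp}

\begin{pp}[Notation and conventions]\label{conv}
For a local ring $(R,\fm)$ we set $U_R=\Spec(R)\setminus\{\fm\}$. A Noetherian local ring is a \emph{complete intersection} if its completion is a regular local ring modulo a regular sequence. In this case, the kernel of every surjection from a regular local ring onto the completion is generated by a regular sequence \cite[19.3.2]{EGAIV4}. The zero module has depth $\infty$.

Reductive groups have connected fibers, and torsors are taken in the \'etale topology. For a $G$-torsor $E$ and a representation $W$ of $G$, the associated quasi-coherent sheaf is $W(E)$. We set $\ad(E)=\Lie(G)(E)$ and write $\sO_E$ for the pushforward of the structure sheaf of $E$ to the base.

We use deformation theory in the following form \cite[VII, 2.4.4]{Ill72}. Let $T\subset T'$ be defined by a square-zero ideal $\sJ$, let $G$ be a smooth affine $T'$-group, and let $E$ be a $G$-torsor on $T$. The obstruction to lifting $E$ to $T'$ lies in $H^2(T,\ad(E)\otimes\sJ)$. If it vanishes, the isomorphism classes of lifts form a torsor under $H^1(T,\ad(E)\otimes\sJ)$. Here an isomorphism of lifts is required to restrict to the identity of $E$.
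\end{pp}

\section{The Grothendieck--Lefschetz theorem for torsors}

We first translate the depth hypothesis into cohomology. The following facts are standard.

\begin{lemma}\label{depth}
Let $(R,\fm)$ be a Gorenstein local ring of dimension $d\ge 3$, and let $\sF$ be a vector bundle on $U_R$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The $R$-module $\Gamma(U_R,\sF)$ is finite of depth $\ge 2$. It has depth $\ge s$ if and only if $H^i(U_R,\sF)=0$ for $1\le i\le s-2$.
\item For $1\le i\le d-2$, the module $H^i(U_R,\sF)$ has finite length and is Matlis dual to $H^{d-1-i}(U_R,\sF^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\sF$ to a finite $R$-module and let $M$ be the double dual of this module. Then $M$ has depth $\ge 2$, so $M=\Gamma(U_R,\sF)$. Part (a) follows from $H^i(U_R,\sF)\cong H^{i+1}_\fm(M)$ for $i\ge 1$.

By local duality, $H^{i+1}_\fm(M)$ is Matlis dual to $\Ext_R^{d-1-i}(M,R)$. The latter has finite length for $i\le d-2$, since $M$ is locally free on $U_R$. Moreover, $R\Gamma_\fm(R\Hom(M,R))\cong\Hom(M,H^d_\fm(R))[-d]$ is concentrated in degree $d$. Hence $\Ext^j_R(M,R)\cong H^j(U_R,\sF^\vee)$ for $j\le d-2$, which gives (b).
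\end{proof}

\begin{pp}[Formal bundles and translations]\label{setup}
Let $\Lambda$ be a field or a complete discrete valuation ring. Let $I$ be an ideal of $S=\Lambda\llb x_1,\dots,x_n\rrb$ generated by a regular sequence $f_1,\dots,f_c$, and suppose that $R=S/I$ has dimension $\ge 3$. Set
\[
A=S\llb y_1,\dots,y_n\rrb,\qquad J=(f_1,\dots,f_c,y_1,\dots,y_n)\subset A,
\]
so that $A/J=R$. Both $I$ and $J$ are generated by regular sequences, so $I^m/I^{m+1}$ and $J^m/J^{m+1}$ are finite free $R$-modules. Consider the continuous $\Lambda$-algebra maps
\[
p_1,p_2\colon S\to A,\qquad p_1(x_i)=x_i,\qquad p_2(x_i)=x_i+y_i.
\]
They are flat, since $p_1$ is flat and $p_2$ differs from it by an automorphism of $A$. They agree modulo $(y_1,\dots,y_n)$, so they carry $I$ into $J$. Thus they induce morphisms $U_{A/J^m}\to U_{S/I^m}$, which are the identity of $U_R$ for $m=1$.

A \emph{formal vector bundle} is a system $(\sF_m)_{m\ge1}$ of vector bundles on the $U_{S/I^m}$, with identifications $\sF_{m+1}/I^m\sF_{m+1}\cong\sF_m$. It is \emph{invariant} if there are isomorphisms $p_1^*\sF_m\cong p_2^*\sF_m$ on $U_{A/J^m}$ that are compatible as $m$ varies. No cocycle condition is imposed. We define formal torsors under a smooth affine $\Lambda$-group, and their invariance, in the same way.
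\end{pp}

The next lemma is a form of the Lefschetz conditions. Results of this type are well known (see \cite[X, 2.1]{SGA2} for one equation, and \cite{Fal79}). We include a proof of the version that we need.

\begin{lemma}\label{lef}
Keep the setting of \S\ref{setup}.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Let $(B,\fb)$ be $(S,I)$ or $(A,J)$. For every finite reflexive $B$-module $N$,
\[
N\xrightarrow{\ \sim\ }\varprojlim\nolimits_m\Gamma(U_{B/\fb^m},N/\fb^mN).
\]
\item Every formal vector bundle $(\sF_m)$ is isomorphic to $((M/I^mM)|_{U_{S/I^m}})$ for some finite reflexive $S$-module $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ring $B/\fb^m$ is an iterated extension of free $R$-modules, so it has depth $\ge2$ and equals $\Gamma(U_{B/\fb^m},\sO)$. Since $B$ is $\fb$-adically complete, the claim holds for $N=B$. In general, dualizing a presentation of $N^\vee$ gives an exact sequence $0\to N\to B^a\to B^b$. It remains to note that the right side is left exact in $N$. Indeed, it is the composite of formal completion along $U_R$, which is exact on coherent sheaves, with the functor of global sections.

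(b) All the sheaves below live on the topological space of $U_R$, which we omit from the notation. The kernel of $\sF_{m+1}\to\sF_m$ is $\sF_1\otimes_R I^m/I^{m+1}$, so we have connecting maps
\[
\delta_m\colon H^0(\sF_m)\to H^1(\sF_1)\otimes_R I^m/I^{m+1}.
\]
Multiplication by $a\in I^e$ maps $\sF_m$ to $\sF_{m+e}$, and $\delta_{m+e}(as)=a\,\delta_m(s)$. Hence the images of the $\delta_m$ form a graded submodule of $H^1(\sF_1)\otimes_R\bigoplus_m I^m/I^{m+1}$. By Lemma \ref{depth}~(b), this last module is finite over the Noetherian ring $\bigoplus_m I^m/I^{m+1}$. So the submodule has finitely many generators $\delta_{m_i}(s_i)$, say with $m_i\le m_0$.

Let $m>m_0$ and $s\in H^0(\sF_m)$. Write $\delta_m(s)=\sum a_i\delta_{m_i}(s_i)$ with $a_i\in I^{m-m_i}$. The section $s-\sum a_is_i$ lifts to $\sF_{m+1}$ and has the same image as $s$ in $\sF_{m-m_0}$. Starting from any $s^{(1)}\in H^0(\sF_{m_0+1})$, we thus find sections $s^{(e)}\in H^0(\sF_{m_0+e})$ such that $s^{(e+1)}$ and $s^{(e)}$ have the same image in $\sF_e$. These images define an element of $\varprojlim H^0(\sF_e)$ that agrees with $s^{(1)}$ in $\sF_1$.

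The scheme $U_{S/I^{m_0+1}}$ is Noetherian and quasi-affine, so finitely many global sections generate $\sF_{m_0+1}$. By the previous paragraph and Nakayama's lemma, finitely many elements of $\varprojlim H^0(\sF_e)$ generate every $\sF_m$. The kernels of the resulting surjections $\sO^a\to\sF_m$ again form a formal vector bundle. Repeating the argument, we obtain compatible presentations $\sO^b\to\sO^a\to\sF_m\to0$. By (a), they are given by a matrix with entries in $S$. Its cokernel $M_0$ induces the system $(\sF_m)$. By the local flatness criterion, $M_0$ is free at every point of $U_R$, so we may take $M=M_0^{\vee\vee}$.
\end{proof}

The following proposition replaces the theorem of Huneke--Wiegand.

\begin{prop}\label{invariant}
In the setting of \S\ref{setup}, if $(\sF_m)$ is an invariant formal vector bundle, then $\sF_1$ is free.
\end{prop}

\begin{proof}
Choose $M$ as in Lemma \ref{lef}~(b). The $A$-modules $N_i=M\otimes_{S,p_i}A$ are reflexive because the $p_i$ are flat, and $N_i/J^mN_i$ restricts to $p_i^*\sF_m$ on $U_{A/J^m}$. Invariance and Lemma \ref{lef}~(a) therefore give $N_1\cong N_2$.

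Let $r$ be the rank of $M$ and let $\fa\subset S$ be its $r$-th Fitting ideal. Thus $V(\fa)$ is the set of primes at which $M$ needs more than $r$ generators. Fitting ideals commute with base change, so
\begin{equation}\label{eq:fitt}
p_1(\fa)A=p_2(\fa)A.
\end{equation}
Let $\varepsilon\colon A\to S$ be the continuous $\Lambda$-algebra map with $\varepsilon(x_i)=0$ and $\varepsilon(y_i)=x_i$. Then $\varepsilon\circ p_2$ is the identity of $S$, whereas $\varepsilon\circ p_1$ factors through $\Lambda$. Applying $\varepsilon$ to \eqref{eq:fitt}, we find that $\fa$ is extended from an ideal of $\Lambda$. In particular, $\fa$ is principal.

On the other hand, $M$ is torsion-free over the regular ring $S$, so it is free at every prime of height $\le 1$. No such prime contains $\fa$, and Krull's principal ideal theorem gives $\fa=S$. Thus $M$ has rank $r$ and is generated by $r$ elements. It is therefore free, and so is $\sF_1$.
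\end{proof}

To pass from vector bundles to torsors, we use the canonical candidate for an extension.

\begin{lemma}\label{extend}
Let $R$ be a Noetherian ring, let $\fm$ be a maximal ideal with $\depth(R_\fm)\ge2$, and set $U=\Spec(R)\setminus\{\fm\}$. Let $G$ be a smooth affine $R$-group, let $E$ be a $G$-torsor on $U$, and set $\ol E=\Spec(\Gamma(U,\sO_E))$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The group $G$ acts on $\ol E$, and $E$ extends to $\Spec(R)$ if and only if $\ol E$ is a $G$-torsor. Let $R\to R'$ be a flat map to a Noetherian local ring with maximal ideal $\fm R'$. Then $E$ extends if and only if its pullback to $U_{R'}$ does.
\item Suppose that $R$ is local of depth $\ge 3$, and that $G=H_R$ for a smooth affine group $H$ over a field or a discrete valuation ring $\Lambda$ that maps to $R$. If $W(E)$ is free for every representation $W$ of $H$ on a finite free $\Lambda$-module, then $E$ extends.
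\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\Gamma(U,-)$ commutes with filtered colimits, and hence with tensoring by flat $R$-modules. Since $\Gamma(U,\sO)=R$, we get
\begin{equation}\label{eq:hartogs}
\Gamma(U,P)=P\qquad\text{for every flat $R$-module $P$.}
\end{equation}

(a) We have $\ol E|_U=E$. Since $\sO(G)$ is flat, the coaction on $\sO_E$ induces one on its global sections. By \eqref{eq:hartogs}, any torsor that extends $E$ is $\ol E$. Finally, the formation of $\ol E$ commutes with flat base change, and being a torsor may be checked on the fpqc cover $U\sqcup\Spec(R')$ of $\Spec(R)$.

(b) Consider the regular representation $\sO(H)$ and its quotient $Q=\sO(H)/\Lambda$ by the constants. The counit splits $\Lambda\to\sO(H)$ as a map of modules. Hence $Q$ is $\Lambda$-flat, and twisting by $E$ gives an exact sequence
\[
0\to\sO_U\to\sO_E\to Q(E)\to0.
\]
Every representation of $H$ is the filtered union of its finitely generated subrepresentations \cite[\S1.5]{Ser68}. For $\sO(H)$ and $Q$ these are torsion-free, so they are free over $\Lambda$. By the hypothesis, $D=\Gamma(U,\sO_E)$ and $\Gamma(U,Q(E))$ are then filtered colimits of free $R$-modules, so they are flat.

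Since $H^1(U,\sO)=0$, we have $D/R\cong\Gamma(U,Q(E))$. Thus $R\to D$ remains injective modulo $\fm$, and $D$ is faithfully flat. The map $D\otimes_RD\to D\otimes_R\sO(G)$ given by the action is an isomorphism over $U$, and its source and target are flat. By \eqref{eq:hartogs}, it is an isomorphism. Hence $\ol E$ is a $G$-torsor for the fpqc topology. It is smooth by descent, so it is also a torsor for the \'etale topology.
\end{proof}

We can now characterize the torsors that extend, already in dimension $\ge 3$.

\begin{thm}\label{criterion}
In the setting of \S\ref{setup}, let $H$ be a smooth affine $\Lambda$-group and let $E$ be an $H$-torsor on $U_R$. The following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $E$ extends to $\Spec(R)$;
\item $H^1(U_R,\ad(E))=0$, and $E=E_1$ for some formal $H$-torsor $(E_m)$;
\item $E=E_1$ for some invariant formal $H$-torsor $(E_m)$.
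\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Then $\ad(E)$ is free, so its $H^1$ vanishes. The extension of $E$ lifts successively to the affine schemes $\Spec(S/I^m)$ by \S\ref{conv}. This gives (ii).

Assume (ii). We construct compatible isomorphisms $\alpha_m\colon p_1^*E_m\to p_2^*E_m$, starting with $\alpha_1=\mathrm{id}_E$. Given $\alpha_m$, both $p_1^*E_{m+1}$ and $p_2^*E_{m+1}$ are lifts of $p_1^*E_m$ from $U_{A/J^m}$ to $U_{A/J^{m+1}}$. They are torsors under the same group because $p_1$ and $p_2$ are $\Lambda$-algebra maps. Their difference lies in
\[
H^1(U_R,\ad(E)\otimes_RJ^m/J^{m+1})=H^1(U_R,\ad(E))\otimes_RJ^m/J^{m+1}=0.
\]
Hence $\alpha_m$ lifts to an isomorphism $\alpha_{m+1}$, and (iii) follows.

Assume (iii). For every representation $W$ of $H$ on a finite free $\Lambda$-module, $(W(E_m))$ is an invariant formal vector bundle. By Proposition \ref{invariant}, the bundle $W(E)$ is free. Lemma \ref{extend}~(b) then gives (i).
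\end{proof}

\begin{pp}[Formally constant groups]\label{constant}
Let $(R,\fm)$ be a Noetherian local ring. We call a smooth affine $R$-group $G$ \emph{formally constant} if there are
\begin{itemize}
\item a flat map $R\to R'$ to a complete Noetherian local ring with maximal ideal $\fm R'$,
\item a field or a complete discrete valuation ring $\Lambda$, with a local map $\Lambda\to R'$ that is an isomorphism on residue fields, and
\item a smooth affine $\Lambda$-group $H$ with $G_{R'}\cong H_{R'}$.
\end{itemize}
To get examples, let $R'$ be the completion of the strict Henselization of $R$, and let $\Lambda$ be supplied by the Cohen structure theorem. A reductive $G$ splits over $R'$, so it descends to $\bZ$ there \cite[XXII, 2.3; XXV, 1.2]{SGA3}. Thus \emph{every reductive group is formally constant}. So is every finite \'etale group, and every smooth affine group that comes from $\bZ[\frac1N]$ with $N\in R^\times$, such as an orthogonal group when $2\in R^\times$. The same holds for smooth affine groups that come from a perfect subfield of $R$, because such a subfield lies in a coefficient field of $R'$.
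\end{pp}

\begin{thm}\label{main}
Let $R$ be a Noetherian local complete intersection of dimension $d\ge4$, let $G$ be a formally constant $R$-group, and let $E$ be a $G$-torsor on $U_R$. Then $E$ extends to $\Spec(R)$ if and only if $\depth_R(\Gamma(U_R,\ad(E)))\ge4$, that is, if and only if
\begin{equation}\label{eq:vanish}
H^1(U_R,\ad(E))=H^2(U_R,\ad(E))=0.
\end{equation}
If $d=4$ and $\ad(E)\cong\ad(E)^\vee$, then $\depth_R(\Gamma(U_R,\ad(E)))\ge3$ suffices.
\end{thm}

\begin{proof}
The two forms of the condition agree by Lemma \ref{depth}~(a). If $E$ extends, then $\Gamma(U_R,\ad(E))$ is free, so it has depth $\ge d$.

Conversely, assume \eqref{eq:vanish} and choose $R'$, $\Lambda$, and $H$ as in \S\ref{constant}. The map $R\to R'$ is flat and its closed fiber is a field, so $R'$ is a complete intersection of dimension $d$ (see \cite{Avr75}). The vanishing \eqref{eq:vanish} persists over $R'$. By Lemma \ref{extend}~(a), we may therefore assume that $R=R'$ and $G=H_R$. Generators of $\fm$ then give a presentation $R=S/I$ as in \S\ref{setup}.

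Set $E_1=E$. Given $E_m$ on $U_{S/I^m}$, the obstruction to lifting it to $U_{S/I^{m+1}}$ lies in
\[
H^2(U_R,\ad(E))\otimes_RI^m/I^{m+1}=0.
\]
Thus $E$ lifts to a formal torsor, and it extends by Theorem \ref{criterion}.

Finally, if $d=4$ and $\ad(E)$ is self-dual, then the two groups in \eqref{eq:vanish} are Matlis dual by Lemma \ref{depth}~(b). The vanishing of the first one then suffices.
\end{proof}

\begin{rem}
The bundle $\ad(E)$ is self-dual whenever $\Lie(G)$ has a perfect invariant bilinear form. This holds for $\GL_r$ in any characteristic, for orthogonal and symplectic groups when $2\in R^\times$, and for all reductive groups in residue characteristic $0$.

Depth $\ge3$ also suffices when $G$ is reductive and $R$ is regular of dimension $\ge3$ and either equicharacteristic or unramified. Indeed, one may then take $I=0$, so that the lifting condition in Theorem \ref{criterion}~(ii) is automatic. For these rings, this extends \cite[Cor.~2.9]{HW97} to torsors.
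\end{rem}

Theorem \ref{main} globalizes to a purity statement.

\begin{cor}
Let $X$ be a Noetherian scheme, and let $Z\subset X$ be a closed subset such that $\sO_{X,z}$ is a complete intersection of dimension $\ge4$ for every $z\in Z$. Let $j\colon X\setminus Z\to X$ be the inclusion and let $G$ be a reductive $X$-group. A $G$-torsor $E$ on $X\setminus Z$ extends to $X$ if and only if $R^1j_*(\ad(E))=R^2j_*(\ad(E))=0$.
\end{cor}

\begin{proof}
The local cohomology of a vector bundle along $Z$ vanishes in degrees $\le3$, which gives the necessity. For the converse, let $X'$ be a maximal open to which $E$ extends, and let $E'$ be the extension. Suppose that $X'\ne X$. Let $z$ be a generic point of $X\setminus X'$ and set $R=\sO_{X,z}$, so that $U_R$ maps to $X'$. The same vanishing of local cohomology gives
\[
H^i(U_R,\ad(E'))\cong H^i(U_R\setminus Z,\ad(E))=(R^ij_*(\ad(E)))_z=0\qquad\text{for $i=1,2$.}
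\]
By Theorem \ref{main}, the torsor $E'|_{U_R}$ extends to $\Spec(R)$. This extension spreads out to a neighborhood of $z$ and, after shrinking the latter, glues with $E'$. This contradicts the maximality of $X'$.
\end{proof}

\section{The sharpness of the assumptions}

For vector bundles, \cite[\S3.2]{Ces20} shows that the bound $4$ is optimal in odd dimensions. For reductive groups, the parity plays no role. Throughout this section, $k$ is an algebraically closed field of characteristic $\ne2$.

\begin{pp}[The bound $4$ is optimal in every dimension $\ge5$]\label{sharp}
Let $d\ge5$, set $n=d+1$, and consider
\[
R=k\llb x_1,\dots,x_n\rrb/(x_1^2+\dots+x_n^2).
\]
Equip $\sO^n$ on $U_R$ with the standard symmetric form. The vector $x=(x_1,\dots,x_n)$ is isotropic and vanishes nowhere. Let $\iota\colon\sO^n\to\sO$ be the pairing with $x$, and set $\sW=\Ker(\iota)$ and $\sV=\sW/\sO x$. The bundle $\sV$ has rank $d-1$ and inherits a nondegenerate symmetric form and an orientation. It thus defines an $\SO_{d-1}$-torsor $E$ with $\ad(E)\cong\bigwedge^2\sV$.

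We have $H^i(U_R,\sO)=0$ for $i=1,2,3$. The exact sequences
\[
0\to\sW\to\sO^n\xrightarrow{\iota}\sO\to0\qquad\text{and}\qquad0\to\sO\xrightarrow{x}\sW\to\sV\to0
\]
therefore give
\[
H^1(U_R,\sV)\cong H^1(U_R,\sW)\cong k\qquad\text{and}\qquad H^2(U_R,\sV)=0.
\]
In particular, $\sV$ is not free, so $E$ does not extend. Moreover, the sequence
\[
\textstyle 0\to\sV\xrightarrow{x\wedge-}\bigwedge^2\sW\to\bigwedge^2\sV\to0
\]
identifies $H^1(U_R,\ad(E))$ with the cokernel of
\begin{equation}\label{eq:wedge}
\textstyle x\wedge-\colon H^1(U_R,\sW)\to H^1(U_R,\bigwedge^2\sW).
\end{equation}

We claim that \eqref{eq:wedge} is surjective. Contraction with $\iota$ gives the bottom row of the following diagram with exact rows, which commutes because $\iota(x\wedge v)=-\iota(v)x$:
\[
\begin{array}{ccccccccc}
0&\to&\sW&\to&\sO^n&\xrightarrow{\iota}&\sO&\to&0\phantom{.}\\
&&\big\downarrow{\scriptstyle x\wedge-}&&\big\downarrow{\scriptstyle x\wedge-}&&\big\downarrow{\scriptstyle -x}\\
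0&\to&\bigwedge^2\sW&\to&\bigwedge^2\sO^n&\xrightarrow{\iota}&\sW&\to&0.
\end{array}
\]
By the bottom row, $H^1(U_R,\bigwedge^2\sW)=\Gamma(U_R,\sW)/\iota(\bigwedge^2R^n)$. This is the first Koszul homology of $x_1,\dots,x_n$ on $R$. It is generated by the class of $x$, since the equation of $R$ is $\sum x_i\cdot x_i$. By the diagram, \eqref{eq:wedge} sends the boundary of $1\in\Gamma(U_R,\sO)$ to the class of $-x$, which proves the claim.

Thus $H^1(U_R,\ad(E))=0$, so $\Gamma(U_R,\ad(E))$ has depth $\ge3$. By Theorem \ref{main}, its depth is exactly $3$.
\end{pp}

\begin{pp}[Self-duality cannot be dropped in dimension $4$]
Define $R$ and $\sW$ as in \S\ref{sharp}, but with $d=4$. The group $\SO_5\times\bG_m$ acts transitively on the punctured affine quadric cone. The tangent bundle of this cone pulls back to $\sW$ on $U_R$, and the differential of the action is, up to sign, the surjection
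\[
\textstyle(\iota,x)\colon\bigwedge^2\sO^5\oplus\sO\to\sW.
\]
Hence the stabilizer $P$ of a point is smooth, and the orbit map pulls back to a $P$-torsor $E$ on $U_R$ with $\ad(E)=\Ker(\iota,x)$. By the description of the Koszul homology in \S\ref{sharp}, the map $(\iota,x)$ is surjective on global sections. It follows that $H^1(U_R,\ad(E))=0$, whereas $H^2(U_R,\ad(E))\cong H^1(U_R,\sW)\cong k$. So the depth is $3$ and $E$ does not extend. The group $P$ is formally constant, though not reductive.
\end{pp}

\begin{pp}[Some condition on the group is needed]
For $d\ge4$, let $\widetilde R$ be the completed local ring at the vertex of the cone over the Segre embedding of $\bP^1_k\times\bP^{d-2}_k$. It is Cohen--Macaulay of dimension $d$, so it is finite free over a subring $R=k\llb t_1,\dots,t_d\rrb$. The pullback of $\sO(1,0)$ to $U_{\widetilde R}$ is a nontrivial line bundle, since its module of sections needs two generators.

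The Weil restriction $G=\mathrm{Res}_{\widetilde R/R}(\bG_m)$ is a smooth affine commutative $R$-group with connected fibers. Our line bundle defines a $G$-torsor $E$ on $U_R$ that does not extend. However, $\ad(E)$ is free because $G$ is commutative. Thus Theorem \ref{main} fails for general smooth affine $R$-groups, even when $R$ is regular.
\end{pp}

\begin{rem}\label{finite-length}
Here is the obstacle mentioned in \S\ref{open}. Let $R$ be a complete intersection of dimension $d\ge5$, and let $L\neq0$ be an $R$-module of finite length with a resolution $F_\bullet$ by finite free modules. Place $P=(F_2\to F_1\to F_0)$ in degrees $0,1,2$, and set $K=H^0(P)$. On $U_R$, the complex $P$ is quasi-isomorphic to the vector bundle $\sV=K|_{U_R}$, which is not free because $H^2(U_R,\sV)\cong L$.

The complex $\Hom^\bullet(P,P)$ consists of free modules in degrees $\ge-2$, so its local cohomology vanishes in degrees $\le2$. Also, $\Hom_{D(R)}(P,K[i])=0$ for $i\ge1$. The triangle $K\to P\to L[-2]$ therefore gives
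\[
H^1(U_R,\sEnd(\sV))\cong\Hom_{D(R)}(P,P[1])\cong\Hom_{D(R)}(P,L[-1])\cong\Ext^1_R(L,L).
\]
So if depth $\ge3$ suffices for vector bundles on $U_R$, then every nonzero $R$-module of finite length has a nonsplit self-extension. We do not know whether the latter holds over all complete intersections of even dimension $\ge 6$.
\end{rem}

\section{Torsors on global complete intersections}

\begin{pp}[Split torsors]\label{split}
Let $k$ be a field. Let $R=k[x_0,\dots,x_n]/(f_1,\dots,f_c)$ for a homogeneous regular sequence of degrees $d_1,\dots,d_c\ge1$, and set $X=\Proj(R)$ and $C=\Spec(R)$. The complement $C^\circ$ of the vertex is a $\bG_m$-torsor $\pi\colon C^\circ\to X$.

For a smooth affine $k$-group $G$, we call a $G$-torsor on $X$ \emph{split} if it is isomorphic to $(C^\circ\times_kE_0)/\bG_m$ for a $G$-torsor $E_0$ over $k$ on which $\bG_m$ acts by torsor automorphisms. If $k$ is algebraically closed, this means that the torsor is induced from $\sO(1)$ along a cocharacter of $G$. If $G=\GL_r$, it means that the vector bundle is a direct sum of powers of $\sO(1)$.
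\end{pp}

\begin{thm}\label{global}
In the setting of \S\ref{split}, suppose that $\dim(X)\ge3$. A $G$-torsor $E$ on $X$ is split if and only if it satisfies \eqref{eq:twists}.
\end{thm}

\begin{proof}
If $E$ is split, then the weight decomposition of $\ad(E_0)$ writes $\ad(E)$ as a direct sum of powers of $\sO(1)$. These have vanishing $H^1$ and $H^2$ because $\dim(X)\ge3$, so \eqref{eq:twists} holds.

For the converse, we first repeat the deformation arguments with gradings. Set $I=(f_1,\dots,f_c)\subset k[x]$ and $J=(f_1,\dots,f_c,y_0,\dots,y_n)\subset k[x,y]$, where the $y_i$ have degree $1$, and let
\[
X_m=\Proj(k[x]/I^m),\qquad Y_m=\Proj(k[x,y]/J^m).
\]
These are thickenings of $X_1=Y_1=X$. The graded maps $x_i\mapsto x_i$ and $x_i\mapsto x_i+y_i$ give morphisms $p_1,p_2\colon Y_m\to X_m$.

The ideal of $X_m$ in $X_{m+1}$ is $\Sym^m(\bigoplus_j\sO_X(-d_j))$. By the second line of \eqref{eq:twists}, the torsor $E$ lifts to a compatible system of torsors $E_m$ on the $X_m$. The ideal of $Y_m$ in $Y_{m+1}$ is
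\[
\textstyle\Sym^m(\sO_X(-1)^{n+1}\oplus\bigoplus_j\sO_X(-d_j)),
\]
a direct sum of negative powers of $\sO_X(1)$. By the first line of \eqref{eq:twists}, the identity of $E$ lifts to compatible isomorphisms $p_1^*E_m\cong p_2^*E_m$, as in the proof of Theorem \ref{criterion}.

We pull these data back to the punctured spectra of the completed local rings at the vertices. The result is an invariant formal torsor in the sense of \S\ref{setup}, with $\Lambda=k$. By Theorem \ref{criterion} and Lemma \ref{extend}~(a), the scheme
\[
\ol E=\Spec(\Gamma(C^\circ,\sO_{\pi^*E}))
\]
is a $G$-torsor on $C$. By construction, it is $\bG_m$-equivariant. Let $E_0$ be its fiber at the vertex, with the induced action of $\bG_m$.

It remains to find an equivariant isomorphism $C\times_kE_0\cong\ol E$, since restricting it to $C^\circ$ and dividing by $\bG_m$ shows that $E$ is split. For this we use a standard graded form of Hensel's lemma (compare \cite{Wed23}). The $C$-scheme of $G$-isomorphisms from $C\times_kE_0$ to $\ol E$ is the spectrum of a smooth $\bZ$-graded $R$-algebra $B$. The identity of $E_0$ gives a graded $R$-algebra map $\varphi_1\colon B\to R/R_{\ge1}$.

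Suppose given a graded $R$-algebra map $\varphi_m\colon B\to R/R_{\ge m}$. By smoothness, it lifts to an $R$-algebra map $\psi\colon B\to R/R_{\ge m+1}$. For $b$ homogeneous of degree $i$, let $\varphi_{m+1}(b)$ be the degree $i$ component of $\psi(b)$. The difference $\psi(b)-\varphi_{m+1}(b)$ has degree $m$ and vanishes if $i=m$. Consequently, for $b'$ of degree $i'$, the degree $i+i'$ component of $\psi(b)\psi(b')$ is $\varphi_{m+1}(b)\varphi_{m+1}(b')$. So $\varphi_{m+1}$ is a graded $R$-algebra map that lifts $\varphi_m$. The $\varphi_m$ stabilize in each degree. Their limit is a graded $R$-algebra map $B\to R$, which is the required isomorphism.
\end{proof}

\begin{cor}
In the setting of \S\ref{split}, suppose that $\dim(X)=3$ and that $\ad(E)$ is self-dual, as it is for $G=\GL_r$. Then $E$ is split if and only if $H^1(X,\ad(E)(i))=0$ for every $i\in\bZ$.
\end{cor}

\begin{proof}
The necessity was seen above. For the converse, the dualizing sheaf of $X$ is $\sO(\sigma)$ with $\sigma=\sum d_j-n-1$. Hence $H^2(X,\ad(E)(-i))$ is Serre dual to $H^1(X,\ad(E)(i+\sigma))$, and Theorem \ref{global} applies.
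\end{proof}

\end{document}
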